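\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{remark}[claim]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Bound states of a strong $\delta$ interaction on a curved
surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We give a short proof of the theorem of
Exner and Kondej on the operator $-\Delta-\alpha\delta(x-\Gamma)$
in $L^2(\R^3)$, where $\Gamma$ is a curved, asymptotically planar
surface. For large $\alpha$ it has eigenvalues below the essential
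spectrum, and they behave as $-\frac14\alpha^2+\mu_j$, where $\mu_j$
are the eigenvalues of an operator on $\Gamma$. The argument rests
on one integration by parts in a layer of fixed width. It needs no
ellipticity of the metric and improves the remainder from
$\cO(\alpha^{-1}\log\alpha)$ to $\cO(\alpha^{-1})$. The rate requires
some control of the gradients of the curvatures, which the original
proof uses tacitly; an example shows that this cannot be omitted.}
\end{quote}


\section{Introduction}

Bending the region to which a quantum particle is confined can
produce bound states. This happens in hard-wall layers
\cite{DEK,HLW}, and also when the walls are replaced by an attractive
$\delta$ interaction on a curve \cite{EI}. For an interaction
supported by an infinite surface, Exner and Kondej
\cite[Theorem~4.3]{EK} established the effect at strong coupling and
found the first two terms in the expansion of the eigenvalues.

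Their method comes from Exner and Yoshitomi \cite{EY}, and it has
remained the standard one, cf.~\cite{Ex1,DEKP,Ex2}. One imposes
Dirichlet and Neumann conditions on a layer of width proportional to
$\alpha^{-1}\log\alpha$ and performs a unitary transformation which
brings in second derivatives of the curvatures. The two resulting
operators are estimated by operators with separated variables. Their
transverse parts require the spectral analysis of two boundary value
problems, and their longitudinal parts a perturbation argument. The
essential spectrum is located by a further bracketing.

The proof below avoids these steps; all that is left of the
bracketing is the omission of a non-negative integral. We fix the
layer once and for all and write down one explicit transverse profile
$F$. A function $\psi$ is then split as $\psi_0F+\eta$, where $\psi_0$
is its \emph{trace} on the surface. Since $\eta$ vanishes on the
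surface, it does not feel the interaction, and its energy exceeds
$-\frac14\alpha^2\|\eta\|^2$ by at least $\frac14\alpha^2\|\eta\|^2$.
Thus no transverse eigenvalue problem has to be solved. The resulting
identity gives the upper bound when $\eta=0$. For general $\eta$ it
gives a lower bound, which covers the eigenvalues and the essential
spectrum at once.

Several ingredients are borrowed. The layer coordinates, the Jacobian
factor in $F$ and the formula for the effective potential are
classical, see \cite{DEK,EK}. Splitting off the lowest transverse
mode and absorbing the errors in the transverse gap is a familiar
device. The closest instances known to us are \cite{DEKP} and the
work of Pankrashkin and Popoff \cite{PP} on Robin Laplacians, where a
logarithm is also removed from a remainder. Both use the orthogonal
projection onto an exact eigenfunction, which we replace by the
trace, as in the usual Dirichlet decoupling. To dispense with
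ellipticity we use a test function argument going back to Pogorelov
\cite{Po}, see also \cite{BC}; Hua, Lu and Wang \cite{HLW} have
recently applied it to hard-wall layers.


\section{Main results} \label{s:main}

Throughout, $\Gamma\subset\R^3$ is a $C^4$ surface without boundary,
closed as a subset of $\R^3$. As in \cite{EK}, the exponential map at
some point $o\in\Gamma$ is a diffeomorphism; $r$ is the geodesic
distance from $o$. We denote by $n$ the unit normal, by $L=-dn$ the
Weingarten map, by $k_1,k_2$ its eigenvalues, and we put $K=k_1k_2$,
$M=\frac12(k_1+k_2)$. The operator
$H_\alpha=-\Delta-\alpha\delta(x-\Gamma)$ will be compared with
$$
S=-\Delta_\Gamma+V,\qquad V:=K-M^2=-\tfrac14(k_1-k_2)^2\le0,
$$
whose negative eigenvalues, repeated according to multiplicity, are
$\mu_1\le\mu_2\le\cdots$. Writing $\|\cdot\|_\Gamma$ and $\|\cdot\|_1$
for the norms in $L^2(\Gamma)$ and $H^1(\Gamma)$, we consider the
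following assumptions:
\begin{description}
\item[(A1)] the map $(s,u)\mapsto s+un(s)$ is injective on
$\Gamma\times(-d,d)$ for some $d>0$;
\item[(A2)] $K,M\to0$ as $r\to\infty$;
\item[(A3)] the function $W:=|\nabla K|+|\nabla M|$ satisfies
$\|W\varphi\|_\Gamma\le C\|\varphi\|_1$ for all
$\varphi\in C^1_0(\Gamma)$; this holds, for instance, if $W$ is bounded.
\end{description}
For a non-planar $\Gamma$ satisfying (A1) and (A2) we prove in
Theorems~\ref{t:ess} and~\ref{t:main} that, as $\alpha\to\infty$,
\begin{itemize}
\item $H_\alpha$ has no essential spectrum below
$-\frac14\alpha^2-C\alpha^{-1}$;
\item it has at least one eigenvalue below the essential spectrum,
and the eigenvalues obey $\lambda_j(\alpha)=-\frac14\alpha^2+\mu_j+o(1)$;
\item the remainder is $\cO(\alpha^{-1})$ if (A3) holds.
\end{itemize}

The theorem of \cite{EK} asserts the existence of an eigenvalue and
the expansion with remainder $\cO(\alpha^{-1}\log\alpha)$. It assumes
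(A1), (A2) and uniform ellipticity of the metric in normal
coordinates. Condition (A3) is not listed there, but it is implied by
an estimate on which that proof depends (Remark~\ref{r:tacit}).
Without some such condition the stated remainder is \emph{false}
(Proposition~\ref{p:ex}). The theorem is also stated under the
alternative assumption
\begin{description}
\item[(A2$'$)] $n$ tends to a constant vector $n_0$ as $r\to\infty$,
\end{description}
which \cite{EK} treats as a special case of the preceding ones. It
does imply (A1)--(A3) when $L$ and $\nabla L$ are bounded, and the
existence claim holds under (A2$'$) alone (Proposition~\ref{p:alt}).

We thus obtain the existence claim under either set of hypotheses
exactly as printed, and the expansion, with a better remainder, under
the regularity which the original proof requires.
Propositions~\ref{p:alt} and~\ref{p:ex} serve only for this comparison
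of hypotheses; the proofs of the two theorems do not use them.


\section{Preliminaries}

Up to the end of Sec.~\ref{s:asym} we assume (A1) and (A2). Functions
are real, $\alpha\ge1$, and $C$ denotes various constants depending on
$\Gamma$ only.

\subsection{The layer and the quadratic forms}

Put $\kappa=\sup_\Gamma\max\{|k_1|,|k_2|\}$ and fix $d$ in (A1) so
small that $4\kappa d\le1$. Then $(s,u)$ are coordinates on an open
layer $\Omega\supset\Gamma$, in which
\begin{gather*}
dx=\xi\,d\Gamma\,du,\qquad \xi=(1-uk_1)(1-uk_2)=1-2Mu+Ku^2,\\
|\nabla\psi|^2=|\partial_u\psi|^2+|\nabla_\parallel\psi|^2,\qquad
\nabla_\parallel:=(1-uL)^{-1}\nabla_s .
\end{gather*}
Clearly $\frac12\le\xi\le2$ and $|\xi-1|\le C|u|$. The eigenvalues of
$\xi(1-uL)^{-2}$ are $(1-uk_1)/(1-uk_2)$ and its reciprocal, whence
\begin{equation} \label{metric}
(1-2\kappa|u|)\,|\nabla_s\psi|^2\le\xi\,|\nabla_\parallel\psi|^2
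\le(1+C|u|)\,|\nabla_s\psi|^2 .
\end{equation}
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega,dx)$,
and $\psi_u:=\psi(\cdot,u)$. In particular, $\psi_0$ is the trace of
$\psi$ on $\Gamma$.

By definition, $H_\alpha+\frac14\alpha^2$ is the operator associated
with the form
$$
Q[\psi]=\int_{\R^3}\Big(|\nabla\psi|^2+\frac{\alpha^2}{4}\psi^2\Big)dx
-\alpha\|\psi_0\|_\Gamma^2,\qquad\psi\in H^1(\R^3).
$$
The one-dimensional Sobolev inequality on the normal segments shows
that the last term is infinitesimally form bounded. Hence $Q$ is
closed and bounded below, and $C_0^\infty(\R^3)$ is a core,
cf.~\cite{BEKS}. We set
$$
\Lambda_j(\alpha):=\inf_{\dim E=j}\ \max_{0\ne\psi\in E}\,
\frac{Q[\psi]}{\|\psi\|^2_{L^2(\R^3)}},
$$
where $E$ runs through the subspaces of $H^1(\R^3)$ or, equivalently,
of the core. By the minimax principle \cite[Sec.~XIII.1]{RS}, the
numbers $\Lambda_j(\alpha)-\frac14\alpha^2$ increase to
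$\inf\ess(H_\alpha)$ as $j\to\infty$, and those lying below this limit
are the eigenvalues $\lambda_j(\alpha)$.

The operator $S$ is associated with the form
$$
\cS[\varphi]=\int_\Gamma\big(|\nabla\varphi|^2+V\varphi^2\big)\,d\Gamma
$$
with the core $C_0^1(\Gamma)$. We have $S\ge-v$, where
$v:=\|V\|_\infty$. Since $V$ vanishes at infinity, it is relatively
form compact by Rellich's theorem, so the negative spectrum of $S$ is
discrete.

\subsection{The transverse identity}

Fix $\chi\in C_0^\infty(-d,d)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-d/2,d/2]$, and define
$$
w(u):=\chi(u)\,e^{-\alpha|u|/2},\qquad F:=\xi^{-1/2}w,\qquad
m:=\int w^2du=\int F^2\xi\,du .
$$
Then $F=1$ on $\Gamma$, and
\begin{equation} \label{moments}
m\ge(C\alpha)^{-1},\qquad
\int|u|^iw^2du\le C\alpha^{-i}m\quad(i=1,2).
\end{equation}

\begin{lemma} \label{l:id}
There is a function $R$ on $\Omega$ with the following property. Let
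$\psi$ be a compactly supported Lipschitz function on $\R^3$, and write
$\psi=\psi_0F+\eta$ in $\Omega$. Then
\begin{align}
Q[\psi]={}&\int_\Omega\big(|\nabla_\parallel\psi|^2+V\psi^2\big)dx
+\int_\Omega\Big(|\partial_u\eta|^2
+\Big(\frac{\alpha^2}{4}-V\Big)\eta^2\Big)dx \nonumber\\
&+(\psi_0R,\psi+\eta)
+\int_{\R^3\setminus\Omega}\Big(|\nabla\psi|^2
+\frac{\alpha^2}{4}\psi^2\Big)dx \label{identity}
\end{align}
and
\begin{equation} \label{small}
\|\psi_0R\|+\|u\psi_0F\|\le C\alpha^{-1}\|\psi_0F\| .
\end{equation}
\end{lemma}
\begin{proof}
Fix $s$, let the prime denote $\partial_u$, and put
$$
t(f,g):=\int_{-d}^d\Big(f'g'+\Big(\frac{\alpha^2}{4}-V\Big)fg\Big)
\xi\,du-\alpha f(0)g(0).
$$
From $2\xi\xi''-\xi'^2=4V$ we get $(\xi^{1/2})''=V\xi^{-3/2}$, so that
$(\xi F')'=\xi^{1/2}(w''-V\xi^{-2}w)$ for $u\ne0$. The function $F$
vanishes near $\pm d$, and $F'$ jumps by $-\alpha$ at $u=0$. An
integration by parts therefore gives, for every Lipschitz $g$,
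$$
t(F,g)=\int_{-d}^dRg\,\xi\,du,\qquad
R:=\xi^{-1/2}\Big(\frac{\alpha^2}{4}w-w''+V(\xi^{-2}-1)w\Big),
$$
with $w''$ taken pointwise for $u\neq0$. Now
$t(\psi,\psi)=t(\eta,\eta)+\psi_0\,t(F,\psi+\eta)$, and $t(\eta,\eta)$
contains no point term because $\eta(s,0)=0$. Integration over $\Gamma$
yields (\ref{identity}). Finally, $\frac14\alpha^2w-w''$ vanishes for
$|u|<d/2$ and is bounded by $C\alpha e^{-\alpha d/4}$, while
$|\xi^{-2}-1|\le C|u|$. Hence (\ref{moments}) gives
$\int(R^2+u^2F^2)\xi\,du\le C\alpha^{-2}m$, which implies (\ref{small}).
\end{proof}


\section{Bound states induced by the curvature}

\subsection{Lower bound and the essential spectrum}

\begin{theorem} \label{t:ess}
Assume (A1) and (A2). There are constants $C,\alpha_0$ such that for
$\alpha\ge\alpha_0$
$$
\inf\ess(H_\alpha)\ge-\tfrac14\alpha^2-C\alpha^{-1},
$$
and $\Lambda_j(\alpha)\ge\mu_j-C\alpha^{-1}$ for every negative
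eigenvalue $\mu_j$ of $S$.
\end{theorem}
\begin{proof}
Let $-v-1\le\mu<0$, and let $P$ be the spectral projection of $S$ for
$(-\infty,\mu)$, which has finite rank. If $j>\operatorname{rank}P$,
every $j$-dimensional subspace of $C_0^\infty(\R^3)$ contains a function
$\psi$ with
$$
\|\psi\|_{L^2(\R^3)}=1,\qquad P\psi_0=0 .
$$
We shall show that such a function satisfies
$Q[\psi]\ge\mu-C\alpha^{-1}$ for $\alpha\ge\alpha_0$, with $C,\alpha_0$
independent of $\mu$. This gives
$\Lambda_j(\alpha)\ge\mu-C\alpha^{-1}$. The second claim then follows by
taking $\mu=\mu_j$, and the first by letting $j\to\infty$ and afterwards
$\mu\to0$.

Put $\varepsilon:=\|\eta\|+\alpha^{-1}$. Since
$\|\psi_0F\|\le1+\|\eta\|$, the bound (\ref{small}) shows that
\begin{equation} \label{errors}
\|\psi_0R\|+\|u\psi\|+\|\psi-w\psi_0\|\le C\varepsilon ;
\end{equation}
for the last term we have used
$\psi-w\psi_0=\eta+(1-\xi^{1/2})\psi_0F$.

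We estimate the first integral in (\ref{identity}) for each $u$
separately. The spectral theorem and the condition $P\psi_0=0$ give
$$
\cS[\psi_u]\ge\mu\|\psi_u\|_\Gamma^2-v\|P\psi_u\|_\Gamma^2
\ge\mu\|\psi_u\|_\Gamma^2-v\|\psi_u-w(u)\psi_0\|_\Gamma^2 .
$$
The right-hand side is non-positive, so it also bounds
$(1-2\kappa|u|)\cS[\psi_u]$ from below. Using (\ref{metric}) and
$|\xi-1|\le C|u|$ we obtain
\begin{align*}
\int_\Gamma\big(|\nabla_\parallel\psi|^2+V\psi^2\big)\xi\,d\Gamma
&\ge(1-2\kappa|u|)\,\cS[\psi_u]-C|u|\,\|\psi_u\|_\Gamma^2\\
&\ge\int_\Gamma\big(\mu\psi^2-C|u|\psi^2-C(\psi-w\psi_0)^2\big)
\xi\,d\Gamma .
\end{align*}
Integrate this over $u$ and insert it into (\ref{identity}). As
$V\le0$, $\|\psi\|\le1$ and $\mu<0$, the estimate (\ref{errors}) yields
$$
Q[\psi]\ge\mu+\tfrac14\alpha^2\|\eta\|^2-C(\varepsilon+\varepsilon^2).
$$
Since $\alpha\varepsilon\ge1$, we have
$\varepsilon+\varepsilon^2\le2\alpha\varepsilon^2
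\le4\alpha\|\eta\|^2+4\alpha^{-1}$. The terms with $\|\eta\|^2$ thus
have a non-negative sum for large $\alpha$, and the claim follows.
\end{proof}

\subsection{Existence of eigenvalues and their asymptotics}
\label{s:asym}

\begin{theorem} \label{t:main}
Let $\Gamma$ satisfy (A1) and (A2) and not be a plane. Then $S$ has at
least one negative eigenvalue. For each negative eigenvalue $\mu_j$ and
all sufficiently large $\alpha$, the operator $H_\alpha$ has at least
$j$ eigenvalues below its essential spectrum, and
$$
\lambda_j(\alpha)=-\tfrac14\alpha^2+\mu_j+o(1)
\quad\text{as}\quad\alpha\to\infty .
$$
If (A3) holds as well, the remainder is $\cO(\alpha^{-1})$.
\end{theorem}

We begin with the comparison operator. The following lemma uses neither
(A1) nor (A2).

\begin{lemma} \label{l:neg}
If $\Gamma$ is not a plane, then $\cS[\varphi]<0$ for some
$\varphi\in C_0^1(\Gamma)$.
\end{lemma}
\begin{proof}
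Suppose that $\cS\ge0$ on $C_0^1(\Gamma)$, and hence on compactly
supported Lipschitz functions. We first bound the area $A(\tau)$ of the
disc $\{r<\tau\}$; for a uniformly elliptic metric a quadratic bound
would be obvious. In geodesic polar coordinates
$d\Gamma=\rho\,dr\,d\vartheta$, where $\partial_r^2\rho=-K\rho$ and
$\rho=0$, $\partial_r\rho=1$ at $r=0$. Since $V\le K$, two integrations
by parts give
$$
0\le\cS[(1-r/\tau)_+]\le\int_0^{2\pi}\!\!\int_0^\tau
\Big(\frac{\rho}{\tau^2}-\Big(1-\frac r\tau\Big)^2\partial_r^2\rho\Big)
dr\,d\vartheta=2\pi-\frac{A(\tau)}{\tau^2}.
$$
Consequently, the functions $\zeta_i=\min\{1,(2-2^{-i}r)_+\}$ satisfy
$\|\nabla\zeta_i\|_\Gamma^2\le8\pi$, and their gradients live on disjoint
annuli. The averages $\varphi_l=(\zeta_1+\dots+\zeta_l)/l$ tend to $1$
pointwise, and
$\int_\Gamma|V|\varphi_l^2\,d\Gamma\le\|\nabla\varphi_l\|_\Gamma^2
\le8\pi/l$. By Fatou's lemma $V=0$. Thus $\Gamma$ is totally umbilic,
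and being connected, closed and non-compact, it is a plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first claim follows from Lemma~\ref{l:neg}. Given
$\varphi\in C_0^1(\Gamma)$, take $\psi=\varphi F$, extended by zero
outside $\Omega$. Then $\eta=0$, $\|\psi\|^2=m\|\varphi\|_\Gamma^2$, and
$$
\nabla_s\psi=F\Big(\nabla\varphi-\frac{\nabla_s\xi}{2\xi}\,\varphi\Big),
\qquad|\nabla_s\xi|\le C|u|W .
$$
In view of (\ref{metric}) this gives
$$
\xi|\nabla_\parallel\psi|^2\le w^2\Big(|\nabla\varphi|^2
+C|u|\big(|\nabla\varphi|^2+W^2\varphi^2\big)\Big),
$$
so (\ref{moments})--(\ref{small}) imply
\begin{equation} \label{upper}
m^{-1}Q[\varphi F]\le\cS[\varphi]
+C\alpha^{-1}\big(\|\varphi\|_1^2+\|W\varphi\|_\Gamma^2\big).
\end{equation}
For $0<\delta\le1$ choose a $j$-dimensional subspace
$E\subset C_0^1(\Gamma)$ on which
$\cS[\varphi]\le(\mu_j+\delta)\|\varphi\|_\Gamma^2$; on it
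$\|\varphi\|_1^2\le(2+v)\|\varphi\|_\Gamma^2$. Using the trial space
$\{\varphi F:\varphi\in E\}$ we get
$$
\Lambda_j(\alpha)\le\mu_j+\delta+C_E\,\alpha^{-1},
$$
where $C_E$ is finite because $W$ is continuous. Together with
Theorem~\ref{t:ess} this shows that $\Lambda_j(\alpha)\to\mu_j$. Under
(A3) the constant $C_E$ can be chosen independent of $E$, so we may let
$\delta\to0$ and obtain $|\Lambda_j(\alpha)-\mu_j|\le C\alpha^{-1}$.
Finally, since $\mu_j<0$, Theorem~\ref{t:ess} places
$\Lambda_j(\alpha)-\frac14\alpha^2$ below the essential spectrum for
large $\alpha$. It is therefore the eigenvalue $\lambda_j(\alpha)$.
\end{proof}

\subsection{Comments on the assumptions}

\begin{remark} \label{r:tacit}
{\rm The proof in \cite{EK} relies on the boundedness, asserted in
formula (4.7) there, of the potential
$$
V_1=\operatorname{div}_\Gamma(B\nabla_sJ)+\nabla_sJ\cdot B\nabla_sJ,
\qquad J=\tfrac12\log\xi,\quad B=(1-uL)^{-2}.
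$$
This implies (A3). Indeed, multiply $V_1\le C$ by $\varphi^2$ and
integrate by parts over $\Gamma$ at fixed $u$. The result is
$$
\|\varphi B^{1/2}\nabla_sJ\|_\Gamma^2\le C\|\varphi\|_\Gamma^2
+2\|\varphi B^{1/2}\nabla_sJ\|_\Gamma\,\|B^{1/2}\nabla\varphi\|_\Gamma,
$$
whence $\|\varphi\nabla_s\xi\|_\Gamma\le C\|\varphi\|_1$. Since
$\nabla_s\xi=-2u\nabla M+u^2\nabla K$, two opposite non-zero values of
$u$ give (A3).}
\end{remark}

The two remaining statements are proved in the appendix.

\begin{proposition} \label{p:alt}
Let $\Gamma$ satisfy (A2$\,'$) and not be a plane.

(a) If $L$ is bounded, in particular if (A2) holds, then (A1) holds. If
the covariant derivative $\nabla L$ is bounded too, then (A2) and (A3)
hold, so all of Theorem~\ref{t:main} applies.

(b) Without any further assumption, $H_\alpha$ has an eigenvalue below
its essential spectrum for all sufficiently large $\alpha$.
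\end{proposition}

\begin{proposition} \label{p:ex}
There is a smooth surface of revolution with a uniformly elliptic
metric, satisfying (A1), (A2) and (A2$\,'$), such that
$$
\lambda_1(\alpha_k)+\tfrac14\alpha_k^2-\mu_1\ge\alpha_k^{-1/2}
$$
along a sequence $\alpha_k\to\infty$. There is also one satisfying
(A2$\,'$) for which $\cS$ is unbounded below.
\end{proposition}


\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proofs of Propositions~\ref{p:alt} and~\ref{p:ex}}

\begin{proof}[Proof of Proposition~\ref{p:alt}]
Let $n_0$ point upwards. Given $\delta\in(0,1)$, choose a closed ball $D$
outside which $n\cdot n_0>1-\delta$. By the Jordan--Brouwer theorem
$\R^3\setminus\Gamma$ has two components, and $n$ points into one of
them. Every upward crossing of $\Gamma$ outside $D$ is transversal and
leads into that component. Hence
\begin{equation} \label{once}
\text{a vertical segment disjoint from $D$ meets $\Gamma$ at most once.}
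\end{equation}

(a) If (A1) fails, there are points $p_i\ne q_i$ of $\Gamma$ and numbers
$a_i,b_i\to0$ with $p_i-q_i=a_in(p_i)+b_in(q_i)$. The tubular
neighbourhood theorem forces $p_i\to\infty$. Since $\Gamma$ is complete,
$n\to n_0$ and $L$ is bounded, $\Gamma$ contains for large $i$ a graph
over the horizontal unit disc centred at $p_i$, passing through $p_i$,
with uniformly bounded first and second derivatives. By (\ref{once}),
$q_i$ lies on this graph. Taylor's formula then bounds the scalar
products of $p_i-q_i$ with $n(p_i)$ and $n(q_i)$ by $C|p_i-q_i|^2$. Thus
$|p_i-q_i|^2\le C(|a_i|+|b_i|)|p_i-q_i|^2$, which is impossible.

If $\nabla L$ is bounded too, (A3) is clear. Moreover, $n$ then has a
uniformly bounded second derivative along unit speed geodesics. Its
oscillation on a geodesic segment of length one tends to zero at
infinity, hence so does its first derivative. This is (A2).

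(b) Let $\psi\in C_0^\infty(\R^3\setminus D)$. Outside $D$ we have
$d\Gamma\le(1-\delta)^{-1}dx_1dx_2$. We apply the inequality
$\beta f(t)^2\le\int_\R(f'^2+\frac14\beta^2f^2)$, with
$\beta=\alpha/(1-\delta)$, on each component of a vertical line with $D$
removed. By (\ref{once}) this gives
$$
\int_{\R^3}|\nabla\psi|^2dx-\alpha\|\psi_0\|_\Gamma^2
\ge-\frac{\alpha^2}{4(1-\delta)^2}\int_{\R^3}\psi^2dx
$$
for every $\alpha>0$. Combined with the trace theorem on compact parts
of $\Gamma$, it shows that $Q$ is again closed and bounded below. A
singular Weyl sequence tends to zero in $L^2_{\rm loc}$, so it can be cut
off near $D$. As $\delta$ is arbitrary,
$\inf\ess(H_\alpha)\ge-\frac14\alpha^2$. Now take $\varphi$ from
Lemma~\ref{l:neg}. The proof of (\ref{upper}) involves only a thin layer
over a neighbourhood of the compact support of $\varphi$, and such a
layer always exists. Therefore $Q[\varphi F]<0$ for large $\alpha$.
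\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ex}]
We use ripples which lower $\mu_1$ but are too fine to be seen by
$H_\alpha$ at a given $\alpha$. Consider graphs $x_3=f(t)$,
$t=(x_1^2+x_2^2)^{1/2}$, where $f$ is smooth and vanishes near $t=0$, and
$f',f''\to0$ at infinity. Their principal curvatures are
$f''(1+f'^2)^{-3/2}$ and $t^{-1}f'(1+f'^2)^{-1/2}$. The origin can serve
as $o$, and the metric is uniformly elliptic because $t/r$ lies between
two positive constants. Conditions (A2) and (A2$'$) hold, and hence so
does (A1). We indicate the dependence of $\mu_1$ and $\Lambda_1$ on $f$.

The volume preserving shear $x_3\mapsto x_3+g(t)$ changes the Dirichlet
integral and the area element by factors $1+\cO(\|g'\|_\infty)$.
Therefore
\begin{equation} \label{shear}
\Lambda_1(\alpha,f+g)\to\Lambda_1(\alpha,f)\quad\text{as }
\|g'\|_\infty\to0,\quad\text{for fixed }\alpha,f.
\end{equation}
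Fix a non-zero $b\in C_0^\infty(0,1)$ and put
$$
f_0=b,\qquad f_k(t)=f_{k-1}(t)
+k^{-1}\epsilon_k^2\,b(t-k)\sin(t/\epsilon_k),\qquad0<\epsilon_k\le1 .
$$
The added terms have disjoint supports and $C^2$ norms $\cO(k^{-1})$.
Thus $f=\lim f_k$ belongs to the above class, and
$\mu_1(f_k)\to\mu_1(f)$.

We choose the $\epsilon_k$ inductively. Let $f_{k-1}$ be given. As
$\epsilon_k\to0$, the metric for $f_k$ converges uniformly to that for
$f_{k-1}$, while the change of $V$ converges weakly to
$-b(t-k)^2/(8k^2)$. Testing with the positive ground state for $f_{k-1}$,
we find $\delta_k>0$, independent of $\epsilon_k$, such that
$$
\mu_1(f_k)\le\mu_1(f_{k-1})-3\delta_k
$$
for all small $\epsilon_k$. By Theorem~\ref{t:ess} there is
$\alpha_k\ge\max\{k,\delta_k^{-2}\}$ with
$\Lambda_1(\alpha_k,f_{k-1})\ge\mu_1(f_{k-1})-\delta_k$. By (\ref{shear}),
$$
\Lambda_1(\alpha_k,f)\ge\mu_1(f_{k-1})-2\delta_k
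$$
provided $\sup_{i\ge k}\epsilon_i$ is small enough. Each $\epsilon_i$ is
subject to finitely many smallness conditions, which depend only on the
earlier choices, so all of them can be met. Since $\mu_1(f_k)$ decreases
to $\mu_1(f)$, we conclude that
$\Lambda_1(\alpha_k,f)-\mu_1(f)\ge\delta_k\ge\alpha_k^{-1/2}$. By
Theorem~\ref{t:main} this is the first claim, once finitely many
$\alpha_k$ are discarded.

For the second claim replace the factor $k^{-1}$ by $k$. If the
$\epsilon_k$ are small enough, then still $f'\to0$, while the Rayleigh
quotient of $\cS$ at the function $b(t-k)$ is at most $C-ck^2$ with some
$c>0$.
\end{proof}


\begin{thebibliography}{DEKP}

\bibitem[BC]{BC}
P.~B\'erard, P.~Castillon: Inverse spectral positivity for surfaces,
{\em Rev. Mat. Iberoam.} {\bf 30} (2014), 1237--1264.

\bibitem[BEKS]{BEKS}
J.F.~Brasche, P.~Exner, Yu.A.~Kuperin, P.~\v{S}eba: Schr\"odinger
operators with singular interactions, {\em J. Math. Anal. Appl.}
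{\bf 184} (1994), 112--139.

\bibitem[DEKP]{DEKP}
J.~Dittrich, P.~Exner, Ch.~K\"uhn, K.~Pankrashkin: On eigenvalue
asymptotics for strong $\delta$-interactions supported by surfaces with
boundaries, {\em Asymptot. Anal.} {\bf 97} (2016), 1--25.

\bibitem[DEK]{DEK}
P.~Duclos, P.~Exner, D.~Krej\v{c}i\v{r}\'{\i}k: Bound states in curved
quantum layers, {\em Commun. Math. Phys.} {\bf 223} (2001), 13--28.

\bibitem[Ex1]{Ex1}
P.~Exner: Spectral properties of Schr\"odinger operators with a strongly
attractive $\delta$ interaction supported by a surface,
arXiv:math-ph/0301021.

\bibitem[Ex2]{Ex2}
P.~Exner: Discrete spectrum from local perturbations of leaky curves,
arXiv:2601.18325.

\bibitem[EI]{EI}
P.~Exner, T.~Ichinose: Geometrically induced spectrum in curved leaky
wires, {\em J. Phys. A} {\bf 34} (2001), 1439--1450.

\bibitem[EK]{EK}
P.~Exner, S.~Kondej: Bound states due to a strong $\delta$ interaction
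supported by a curved surface, {\em J. Phys. A} {\bf 36} (2003),
443--457; the numbering refers to arXiv:math-ph/0207025.

\bibitem[EY]{EY}
P.~Exner, K.~Yoshitomi: Asymptotics of eigenvalues of the Schr\"odinger
operator with a strong $\delta$-interaction on a loop,
{\em J. Geom. Phys.} {\bf 41} (2002), 344--358.

\bibitem[HLW]{HLW}
B.~Hua, Z.~Lu, Z.~Wang: Quantum layer conjecture and a theorem of White,
arXiv:2612.42433.

\bibitem[PP]{PP}
K.~Pankrashkin, N.~Popoff: An effective Hamiltonian for the eigenvalue
asymptotics of the Robin Laplacian with a large parameter,
{\em J. Math. Pures Appl.} {\bf 106} (2016), 615--650.

\bibitem[Po]{Po}
A.V.~Pogorelov: On the stability of minimal surfaces,
{\em Soviet Math. Dokl.} {\bf 24} (1981), 274--276.

\bibitem[RS]{RS}
M.~Reed, B.~Simon: {\em Methods of Modern Mathematical Physics, IV.
Analysis of Operators}, Academic Press, New York 1978.

\end{thebibliography}

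\end{document}
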